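\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal G_{\mathrm{ex}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\title{\textbf{A short proof of the period theorems\\ for the top volume class}}
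\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed oriented aspherical $n$-manifold, $n\ge3$, with centerless fundamental group and
trivial rational Pontryagin classes. Nosaka proved two theorems on the integral periods of the top volume
class of $\Diff_{v,0}(M)$ and of its flux kernel. For odd $n$ the rational multiples of the total volume
lift additively to integral homology, and for even $n$ the period group is $0$ or $\R$ according to the
Betti numbers. We give a simpler proof of both theorems. In odd dimensions the tangent bundle is induced
from a rationally acyclic complex, and the product of this complex with a rational Moore space deformation
retracts to their wedge. The retraction supplies the required Haefliger structures. In even dimensions one
Whitehead product intervenes, and a flat affine bundle shows that it vanishes.
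\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{sec:intro}

Groups of volume-preserving diffeomorphisms of an $n$-manifold carry canonical real cohomology classes in
degrees $1,\dots,n$. The first is the flux and the last is the top volume class. Nosaka \cite{Nosaka}
recently constructed integral homology classes on which the top class takes prescribed values. His proofs
pass to rational homotopy types, and much of the work lies in returning to integral homology. Can the
integral classes be built directly? We show that one construction produces them in both parities of $n$.

Let $M^n$ be a closed connected oriented smooth aspherical manifold whose fundamental group has trivial
center. Let $v$ be a positive volume form, of total volume $V$. Write $\cG=\Diff_{v,0}(M)$ for the identity
component of the group of $v$-preserving diffeomorphisms. Under our hypotheses the flux is a well-defined
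homomorphism $\cG\to H^{n-1}(M;\R)$ \cite[Theorem~15(2)]{KKM}. We denote its kernel by $\cH$ and the
inclusion by $i:\cH\to\cG$. A superscript $\delta$ indicates the discrete topology.

Let $\pi:\cM\to B\cG^\delta$ be the universal flat $M$-bundle and $\Theta\in H^n(\cM;\R)$ its transverse
volume class. There is a canonical homotopy equivalence $(\pi,r):\cM\to B\cG^\delta\times M$, recalled in
Section~\ref{subsec:flat}. The \emph{top volume class} $\xi$ is the K\"unneth component of $\Theta$ that
lies in $H^n(B\cG^\delta;\R)$. In terms of fiber integration, with the base oriented first,
\begin{equation}\label{eq:xi}
 \xi=V^{-1}\pi_!(\Theta\smile r^*[v]).
\end{equation}
For $\cL=\cG,\cH$, evaluation of $\xi$ defines the \emph{period homomorphism}
$P_\cL:H_n(B\cL^\delta;\Z)\to\R$. We write $\|z\|_1$ for the $\ell^1$-seminorm of the image of a class $z$
in real homology, and $\|M\|$ for the simplicial volume. Following \cite{Nosaka}, we call $M$
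\emph{rationally Pontryagin-trivial} if its rational Pontryagin classes of positive degree are all zero.

The canonical classes were introduced by McDuff, on the homotopy fiber of $B\cG^\delta\to B\cG$ and without
any asphericity assumption. She showed that the top class is nonzero there for odd-dimensional spheres and
zero for even-dimensional ones \cite{McDuffCan}. Moskowitz \cite{Moskowitz} extended the nonvanishing to
parallelizable manifolds and, in odd dimensions, to stably parallelizable ones. The following two
statements are the main theorems of \cite{Nosaka}, where they carry the same numbers.

\begin{theorem}[Odd dimensions]\label{thm:odd}
Suppose that $n\ge3$ is odd and $M$ is rationally Pontryagin-trivial. Then there is a homomorphism
$\alpha_{\cH}:\Q\to H_n(B\cH^\delta;\Z)$ such that, with $\alpha_\cG=i_*\alpha_{\cH}$,
\[
 P_\cL(\alpha_\cL(t))=Vt,\qquad \|\alpha_\cL(t)\|_1\ge\|M\|\,|t|
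 \qquad(t\in\Q,\ \cL=\cG,\cH).
\]
Each $\alpha_\cL$ is an isomorphism onto a direct summand of $H_n(B\cL^\delta;\Z)$.
\end{theorem}

\begin{theorem}[Even dimensions]\label{thm:even}
Suppose that $n=2m\ge4$, and let $(\cL,a)$ be $(\cG,1)$ or $(\cH,2)$. If the Betti numbers $b_p(M)$ with
$a\le p\le m$ are all zero, then $\xi|_\cL=0$ and $P_\cL=0$. If one of them is nonzero and $M$ is
rationally Pontryagin-trivial, then $\im P_\cL=\R$.
\end{theorem}

We also recover the application \cite[Theorem~0.4]{Nosaka} to a problem of Brandenbursky and
Marcinkowski \cite{BM}.

\begin{corollary}[The bounded volume class]\label{cor:bm}
Let $M$ be real hyperbolic of dimension $n\ge3$, with hyperbolic volume form $v$. When $4\mid n$, exclude
rational homology spheres. Then the bounded volume class of $H=\Homeo_0(M,v)$ is nonzero. For odd $n$ it
evaluates injectively on a direct summand $\Q$ of $H_n(BH^\delta;\Z)$. For even $n$ it takes every real
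value on $H_n(BH^\delta;\Z)$.
\end{corollary}

As in \cite{Nosaka}, McDuff's homology equivalence reduces the problem to finding Haefliger structures on
products $Y\times M$ with normal bundle $TM$ and prescribed volume class. Our construction is as follows.
Let $Z$ be the Moore space with homology $\R$ in degree $n$. It carries a framed Haefliger structure whose
volume class is tautological. For odd $n$, the bundle $TM$ is induced from the normal bundle of a Haefliger
structure on a simply connected, rationally acyclic complex $A$. Since $Z\vee A\to Z\times A$ is a homotopy
equivalence, the two structures extend to one on $Z\times A$. When we pull it back, the map to $Z$ controls
the volume class and the map to $A$ controls the normal bundle, independently of each other. For even $n$
the Euler class makes $A$ a rational sphere, and there is one obstruction to compute.

In odd dimensions this replaces the rationalization of an evaluation fibration of mapping spaces
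\cite[\S3.1]{Nosaka}. In even dimensions it removes the rationalization of the section space, the splitting
of Postnikov stages, the appeal to Nariman's computation in codimension two, and the descriptive set theory
used to clear denominators \cite[\S\S2, 3.2]{Nosaka}. Apart from standard algebraic topology, we use only
the results of Haefliger and McDuff stated in Theorem~\ref{thm:mcduff}, on which \cite{Nosaka} also rests.
Several ingredients are retained from \cite{Nosaka}: the reduction just mentioned, the choice of volume
classes in Section~\ref{sec:main}, the vanishing argument, the use of dilations, and the averaging behind
the norm bound. We prove all of these here. We do not treat the refinement in dimension three
\cite[Theorem~0.3]{Nosaka}.

Section~\ref{sec:periods} contains the reduction and the norm bound, Section~\ref{sec:models} the
construction, and Section~\ref{sec:main} the proofs of the statements above. A reader interested only in odd
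dimensions may omit Sections~\ref{subsec:euler} and~\ref{subsec:even}.

\medskip
\noindent\textbf{Notation and standing assumptions.} Throughout, $n\ge3$ and $M,v,V$ are as above. We put
$\Gamma=\pi_1M$, write $q:\wM\to M$ for the universal cover, and let $\mu\in H^n(M;\Q)$ be the orientation
class, so that $[v]=V\mu$. Spaces are replaced by CW models when necessary. As a coefficient group, $\R$ is
discrete. For a $\Q$-vector space $U$, let $S^n_U$ be the Moore space with $H_n=U$, built from one vertex and
cells of dimensions $n$ and $n+1$. Every homomorphism $U\to\pi_nX$ is induced by a based map $S^n_U\to X$.

\section{Periods and Haefliger structures}\label{sec:periods}

We first explain how a family of Haefliger structures on $M$ yields integral periods. We then construct a
chain map from the bar complex of $\cG$ to the singular complex of $M$. It gives both the norm bound and the
link with the bounded volume class.

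\subsection{Flat bundles and McDuff's theorem}\label{subsec:flat}

Lifting an isotopy shows that each $g\in\cG$ has a lift $\widetilde g$ to $\wM$ that commutes with
$\Gamma$. There is only one, as $\Gamma$ has no center. Thus $\cG\times\Gamma$ acts on $\wM$, and $\cM$ is
aspherical with fundamental group $\cG^\delta\times\Gamma$. The map $r:\cM\to M$ is the one inducing the
second projection. For any group $\Lambda$, a homomorphism $\Lambda\times\Gamma\to\Gamma$ that is the
identity on $\Gamma$ kills $\Lambda$. Hence $r$ is characterized up to homotopy by being the identity on one
fiber. Likewise, for connected $Y$, a map $Y\times M\to M$ that is homotopic to the identity on one slice is
homotopic to $\pr_M$.

In the bar model, $\cM$ is glued from copies of $\Delta^k\times M$ labeled by tuples $(g_0,\dots,g_k)$,
where $(hg_0,\dots,hg_k;t,hx)$ is identified with $(g_0,\dots,g_k;t,x)$. The forms $\pr_M^*v$ represent
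$\Theta$. Wedge products of such compatible forms represent cup products
\cite[Theorems~6.4, 6.10]{Dupont}. (It suffices to know this over finite subcomplexes of the base, since
real cohomology is dual to homology.) In particular $\Theta^2=0$, and the same holds for any flat bundle
with volume-preserving holonomy.

Let $E$ be the classifying space of the groupoid of germs of volume-preserving diffeomorphisms of $\R^n$,
and $u\in H^n(E;\R)$ the universal transverse volume class. The derivative defines the normal bundle map,
which we regard as a fibration
\[
 F\longrightarrow E\xrightarrow{\ \nu\ }B\SL_n(\R)\simeq B\SO(n).
\]
Let $\tau:M\to B\SL_n(\R)$ classify $TM$. Volume-preserving charts give a lift $\sigma_0:M\to E$ of $\tau$
with $\sigma_0^*u=[v]$. Let $\cS$ be the component of $\sigma_0$ in the space of lifts of $\tau$. Write
$\bar B\cL$ for the homotopy fiber of $B\cL^\delta\to B\cL$. Over $\bar B\cG$ the bundle $\cM$ is
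trivialized, so its Haefliger structure is a lift $\bar B\cG\times M\to E$ of $\tau\circ\pr_M$. This lift
pulls $u$ back to $\Theta$. Denote its adjoint by $\mathsf m:\bar B\cG\to\cS$.

\begin{theorem}[Haefliger, McDuff]\label{thm:mcduff}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] The space $F$ is $(n-1)$-connected, and evaluation of $u$ is an isomorphism $\pi_nF\to\R$.
\item[(b)] The map $\mathsf m$ is an integral homology equivalence. Its restriction to $\bar B\cH$ lifts to
an integral homology equivalence from $\bar B\cH$ to the universal cover $\widetilde\cS$.
\end{enumerate}
\end{theorem}

For (a) see \cite[p.~609 and Corollary~1.3]{McDuffI} and \cite[p.~382]{Hurder}. Part (b) is
\cite[Theorem~1]{McDuffIII}. We have quoted both in the form used in \cite[\S1.1]{Nosaka}. By (a), the
primary difference of two lifts $\sigma,\sigma':X\to E$ of the same map is
\begin{equation}\label{eq:difference}
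 \sigma^*u-\sigma'^*u\in H^n(X;\R)=H^n(X;\pi_nF).
\end{equation}

\begin{lemma}[From families to periods]\label{lem:periods}
Let $Y$ be a connected CW complex. Let $\sigma:Y\times M\to E$ be a map such that
$\nu\sigma\simeq\tau\circ\pr_M$ and $\sigma^*u$ restricts to $[v]$ on the slices $\{y\}\times M$. Take
$\cL=\cG$, or take $\cL=\cH$ and assume that $Y$ is simply connected. Then there is a homomorphism
$T:H_n(Y;\Z)\to H_n(B\cL^\delta;\Z)$ with
\[
 P_\cL(Tc)=\langle\sigma^*u,\,c\times[\mathrm{pt}]\rangle .
\]
\end{lemma}

\begin{proof}
By homotopy lifting we may assume that $\nu\sigma=\tau\circ\pr_M$. Since $\dim M=n$, the class
\eqref{eq:difference} is the only obstruction to a homotopy between two lifts of $\tau$. So $\sigma$ is
adjoint to a map $Y\to\cS$, which lifts to $\widetilde\cS$ if $Y$ is simply connected. Let $T$ be the induced
map on $H_n$, followed by the inverse of the isomorphism in Theorem~\ref{thm:mcduff}(b) and by
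$H_n(\bar B\cL)\to H_n(B\cL^\delta)$.

On $\bar B\cL\times M$ the map $r$ is homotopic to $\pr_M$. The restriction of $\Theta$ to
$\bar B\cL\times\{x\}$ is therefore the pullback of $\xi$. It is also $\mathsf m^*\ev_x^*u$, where
$\ev_x:\cS\to E$ is evaluation at $x$. This gives the formula.
\end{proof}

\subsection{An averaging chain map and the norm bound}\label{subsec:average}

The averaging below is the measurable transfer of \cite{Reznikov,BM}. The argument adapts to all
aspherical $M$ the one given for hyperbolic manifolds in \cite[Propositions~1.4, 1.5]{Nosaka}.

Since $\wM$ is contractible and $\Gamma$ acts freely and properly, the two projections
$\wM\times\wM\to\wM$ are joined by a smooth $\Gamma$-equivariant homotopy, stationary near its ends. This
selects a path between any two points of $\wM$. Define smooth simplices $[x_0,\dots,x_k]$ inductively, by
coning $[x_1,\dots,x_k]$ from $x_0$ along these paths. They depend smoothly and equivariantly on their
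vertices and are compatible with faces. By Stokes' theorem,
$\vol(x_0,\dots,x_n)=\int_{[x_0,\dots,x_n]}q^*v$ is a continuous $\Gamma$-invariant cocycle on $\wM^{n+1}$.

Fix a relatively compact Borel set $D\subset\wM$ meeting each orbit exactly once, and a point $o\in\wM$. Let
$\kappa:\wM\to\Gamma o$ be the equivariant map with $\kappa(D)=\{o\}$. For $g_0,\dots,g_k\in\cG$ and
$x\in\wM$ put $x_j=\widetilde g_j^{-1}x$, and define
\[
 R(g_0,\dots,g_k)=\int_M q\circ[\kappa x_0,\dots,\kappa x_k]\;v(x).
\]
The integrand is $\Gamma$-invariant in $x$ and takes finitely many values on $D$. Thus $R(g_0,\dots,g_k)$
is a singular chain of $M$ with nonnegative coefficients of sum $V$. As $\cG$ preserves $v$, this chain does
not change when every $g_j$ is replaced by $hg_j$. Hence $R$ is a chain map, of norm at most $V$, from the
real bar complex of $\cG^\delta$ to $C_*(M;\R)$. Put
\begin{equation}\label{eq:cocycle}
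 C(g_0,\dots,g_n)=\int_{R(g_0,\dots,g_n)}v=\int_M\vol(\kappa x_0,\dots,\kappa x_n)\,v(x).
\end{equation}

\begin{proposition}[The norm bound]\label{prop:norm}
The cocycle $C$ represents $(-1)^nV\xi$. For $\cL=\cG,\cH$ and $z\in H_n(B\cL^\delta;\Z)$ we have
$\|M\|\,|P_\cL(z)|\le V\|z\|_1$.
\end{proposition}

\begin{proof}
The formula $(g_0,\dots,g_k;t,q(x))\mapsto q([x_0,\dots,x_k](t))$ defines a map $\cM\to M$ that is the
identity on a fiber, so we may use it as $r$. By \eqref{eq:xi}, the class $(-1)^nV\xi$ is represented by
\[
 C'(g_0,\dots,g_n)=\int_{\Delta^n\times M}r^*v\wedge\pr_M^*v=\int_M\vol(x_0,\dots,x_n)\,v(x).
\]
Since $\vol$ is a cocycle, the prism formula shows that $C-C'$ is the coboundary of the homogeneous cochain
\[
 (g_0,\dots,g_{n-1})\longmapsto\int_M\sum_{j=0}^{n-1}(-1)^j
 \vol(x_0,\dots,x_j,\kappa x_j,\dots,\kappa x_{n-1})\,v(x).
\]
Here the integrand is Borel and bounded for each fixed tuple. This proves the first assertion, which
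implies that $R_*z=(-1)^nP_\cG(z)[M]$ for $z\in H_n(B\cG^\delta;\Z)$.

A singular cycle of $B\cG^\delta$ yields a bar cycle in the same class and of no greater norm: lift its
simplices and apply an equivariant map of sets $E\cG^\delta\to\cG$ to their vertices. So $\|R\|\le V$ gives
the inequality for $\cG$. It follows for $\cH$ because $i_*$ preserves periods and does not increase the
seminorm.
\end{proof}

\section{A product model for Haefliger structures}\label{sec:models}

We construct the complexes $A$ and $Z$ and a Haefliger structure on their wedge. The aim is to extend it
over the product. This is automatic for odd $n$. For even $n$ we extend it over the $2n$-skeleton.

\subsection{Separating the normal bundle from the volume class}\label{subsec:product}

For even $n$, write $e$ for the rational Euler class on $B\SL_n(\R)$ and for its pullbacks.

\begin{lemma}\label{lem:A}
There are a simply connected CW complex $A$ of dimension at most $n+1$ and a map $\eta:A\to B\SL_n(\R)$ with
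the following properties.
\begin{enumerate}
\item[(a)] For odd $n$, the complex $A$ is rationally acyclic. For even $n$, it has the rational homology
of $S^n$, and $e$ is nonzero on $A$.
\item[(b)] If $X$ is a CW complex of dimension at most $n$, then every map $X\to B\SL_n(\R)$ that kills the
rational Pontryagin classes factors through $\eta$ up to homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'$ be a CW model for the homotopy fiber of the map
\[
 (p_j):B\SL_n(\R)\longrightarrow\prod_{0<j<n/2}K(\Q,4j).
\]
It is simply connected. The ring $H^*(B\SO(n);\Q)$ is polynomial on these $p_j$, together with $e$ when $n$
is even. Hence $A'$ is rationally acyclic for odd $n$, and $e:A'\to K(\Q,n)$ is a rational equivalence for
even $n$. Choose a set of $(n+1)$-cells of $A'$ whose boundaries form a basis of the rational cellular
$n$-boundaries, and let $A$ be their union with the $n$-skeleton. Then $H_k(A;\Q)=H_k(A';\Q)$ for $k\le n$,
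and $H_{n+1}(A;\Q)=0$. This proves (a). A map as in (b) lifts to $A'$ and can be deformed into its
$n$-skeleton.
\end{proof}

Let $E_A\to A$ be the pullback of $\nu$ along $\eta$. The only obstruction to a section lies in
$H^{n+1}(A;\pi_nF)=H^{n+1}(A;\R)=0$, so there is a section $\lambda:A\to E_A$. We may take
$\lambda^*u=0$. For odd $n$ this is automatic. For even $n$ it follows from \eqref{eq:difference}, because
over an $(n+1)$-dimensional complex every class in $H^n(A;\pi_nF)$ is the primary difference between
$\lambda$ and another section.

Regard $F$ as the fiber over a vertex $*$ of $A$, based at $\lambda(*)$. Put $Z=S^n_\R$, and choose a based
map $\theta:Z\to F$ inducing the identity of $\R$ on $\pi_n$. Then $\iota=\theta^*u\in H^n(Z;\R)$
corresponds to the identity of $H_n(Z;\Z)=\R$. Call a class in $H^n(X;\R)$ \emph{spherical} if it equals
$\varphi^*\iota$ for some map $\varphi:X\to Z$.

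\begin{proposition}[Realization of spherical classes]\label{prop:realize}
Suppose that $M$ is rationally Pontryagin-trivial. Let $Y$ be a CW complex, of dimension at most $n$ if $n$
is even. For every spherical class $\omega\in H^n(Y\times M;\R)$ there is a map $\sigma:Y\times M\to E$ with
$\nu\sigma\simeq\tau\circ\pr_M$ and $\sigma^*u=\omega$.
\end{proposition}

In either parity, write $\omega=\varphi^*\iota$ and use Lemma~\ref{lem:A}(b) to write $\tau\simeq\eta f$.
Put
\[
 \psi=(\varphi,\,f\circ\pr_M):Y\times M\longrightarrow Z\times A.
\]
Since $\R$ is torsion-free, the K\"unneth formula gives
\begin{equation}\label{eq:smash}
 H_k(Z\times A,\,Z\vee A;\,\Z)\cong\R\otimes_\Z\widetilde H_{k-n}(A;\Z)=\widetilde H_{k-n}(A;\R).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:realize} for odd $n$]
All the groups \eqref{eq:smash} vanish, and both spaces are simply connected. By Whitehead's theorem there
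is a deformation retraction $\rho:Z\times A\to Z\vee A$. Put $\Phi=(\theta\vee\lambda)\circ\rho:Z\times A\to
E_A$. Its projection to $A$ is homotopic to $\pr_A$, and $\Phi^*u=\iota\times1$, since both statements hold
on the wedge. Take $\sigma$ to be $\Phi\psi$ followed by $E_A\to E$.
\end{proof}

\subsection{The obstruction in even dimensions}\label{subsec:euler}

In this subsection $n=2m$. We need one example in which the Euler class and the volume class have nonzero
product.

\begin{lemma}\label{lem:affine}
There is a map $b:B\to E_A$ from a CW complex such that $b^*u$ is a rational class and
\[
 b^*(e^2)=b^*(u^2)=0,\qquad b^*(eu)\ne0 .
\]
\end{lemma}

\begin{proof}
We start from the classical fact that the real Euler class of the discrete group $\SL_2(\Q)$ is nonzero
(compare \cite{Takeuchi}). Here is a proof. If the class were zero, the preimage of $\SL_2(\Q)$ in the
universal cover of $\SL_2(\R)$ would admit a homomorphism $h$ to $\R$ that is injective on the kernel $\Z$
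of the covering. Let $x_+(t)$ and $x_-(t)$ be the one-parameter groups lifting the upper and lower unipotent
matrices. For rational $t$, a lift of $\operatorname{diag}(2,\frac12)^{\pm1}$ conjugates $x_\pm(t)$ to
$x_\pm(t)^4$, so $h(x_\pm(t))=0$. But $x_+(1)x_-(-1)x_+(1)$ covers a rotation of order four, and the
preimage of $\SO(2)$ is torsion-free. Its fourth power is thus a nontrivial element of $\Z$ killed by $h$,
a contradiction.

Hence some closed connected oriented surface $\Sigma$, necessarily aspherical, carries a flat
$\SL_2(\Q)$-bundle with nonzero Euler number. The product of $m$ copies is a flat $\SL_n(\Q)$-bundle over
$N=\Sigma^m$ with nonzero Euler number. Its rational Pontryagin classes vanish, so it is induced from $A$.
Let $B$ be the classifying space of the discrete group $\Q^n\rtimes\pi_1N$. The affine action of this group
on $\R^n$ preserves volume. The associated flat $\R^n$-bundle has total space equivalent to $B$, and it
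defines a map $B\to E$ whose normal bundle comes from $N$. Up to homotopy this map lifts to $b:B\to E_A$.

The class $b^*u$ is represented by the cocycle that assigns to $(g_0,\dots,g_n)$ the signed volume of the
affine simplex with vertices $g_j(0)\in\Q^n$. It is therefore rational. It is nonzero on the torus $B\Z^n$,
so it restricts to a generator of the top cohomology group $H^n(B\Q^n;\Q)\cong\Q$. In the Serre spectral
sequence of $B\Q^n\to B\to N$, the product $b^*(eu)$ then generates the corner term
$E_2^{n,n}=E_\infty^{n,n}\cong\Q$. Finally, $b^*(e^2)=0$ because $\dim N=n$, and $b^*(u^2)=0$ by
Section~\ref{subsec:flat}.
\end{proof}

By the rational Hurewicz theorem there is an $\varepsilon\in\pi_nA$ with
$d=\langle e,\varepsilon\rangle\ne0$. Put $\ell=\lambda_*\varepsilon\in\pi_nE_A$. For $t\in\R=\pi_nF$, let
$w_t$ be its image in $\pi_nE_A$. The next proof uses a relation between Whitehead products and the homology
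of Eilenberg--Mac Lane spaces that Morita \cite{Morita} exploited for the Godbillon--Vey class.

\begin{lemma}\label{lem:whitehead}
The Whitehead product $[\ell,w_t]\in\pi_{2n-1}E_A$ is zero for every $t\in\R$.
\end{lemma}

\begin{proof}
We first show that $[\ell,w_1]$ has finite order. Let $E'$ be the homotopy fiber of
\[
 g=(e,u):E_A\longrightarrow K=K(\Q\oplus\R,n).
\]
The section gives $\pi_kE_A=\pi_kA\oplus\pi_kF$, so $E'$ is simply connected and $\pi_kE'\otimes\Q=0$ for
$k\le n$. The rational Hurewicz map of $E'$ is therefore bijective in degrees at most $2n$
\cite{KlausKreck}. Moreover, Serre's exact sequence is valid from degree $2n$ downward and contains
\[
 H_{2n}(E_A;\Q)\xrightarrow{\ g_*\ }H_{2n}(K;\Q)\xrightarrow{\ \partial\ }
 H_{2n-1}(E';\Q)\cong\pi_{2n-1}E'\otimes\Q .
\]
Extend $g\circ(\ell\vee w_1)$ to a map $j:S^n\times S^n\to K$. By Lemma~\ref{lem:affine} we may choose
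$c\in H_{2n}(B;\Q)$ with $\langle b^*(eu),c\rangle=d$. Both $j$ and $gb$ factor through $K(\Q\oplus\Q,n)$,
whose rational cohomology in degree $2n$ has basis $e^2,eu,u^2$. These classes take the values $0,d,0$ both
on $[S^n\times S^n]$ and on $c$. Thus $j_*[S^n\times S^n]=g_*b_*c$, and $\partial j_*[S^n\times S^n]=0$.
Up to sign, this transgression is the Hurewicz image of the obstruction in $\pi_{2n-1}E'$ to extending the
lift $\ell\vee w_1$ of $j$ over the top cell. That obstruction has finite order, and so does its image
$[\ell,w_1]$ in $\pi_{2n-1}E_A$.

Let $k$ be the order of $[\ell,w_1]$. For $t>0$, conjugation by the dilation $x\mapsto t^{1/n}x$ is an
automorphism of the groupoid of volume-preserving germs, and it does not change derivatives. It induces a
self-map of $E_A$ over $A$ that multiplies $u$ by $t$. An element of $\pi_nE_A$ is determined by its image in
$\pi_nA$ and its pairing with $u$, so this self-map fixes $\ell$ and sends $w_1$ to $w_t$. Hence
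$k[\ell,w_t]=0$ for all $t>0$, with the same $k$. It follows that $[\ell,w_t]=k[\ell,w_{t/k}]=0$ for $t>0$,
and then for all $t$ by additivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize} for even $n$]
We try to extend $\theta\vee\lambda$ to a lift of $\pr_A:Z\times A\to A$ to $E_A$. The groups
\eqref{eq:smash} vanish except in degree $2n$, where every class has the form $t\times\varepsilon$ with
$t\in\R=\pi_nZ$. The first obstruction is therefore a homomorphism
\[
 H_{2n}(Z\times A,\,Z\vee A;\,\Z)\longrightarrow\pi_{2n-1}F.
\]
By naturality under the map $t\times\varepsilon:S^n\times S^n\to Z\times A$, its value on
$t\times\varepsilon$ has image $\pm[\ell,w_t]=0$ in $\pi_{2n-1}E_A$. Since $E_A\to A$ has a section,
$\pi_{2n-1}F$ injects into $\pi_{2n-1}E_A$. So the obstruction vanishes, and $\theta\vee\lambda$ extends to a
lift $\Phi$ over the $2n$-skeleton of $Z\times A$.

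By \eqref{eq:smash}, a class of degree $n$ on this skeleton is determined by its restriction to the wedge.
Thus $\Phi^*u=\iota\times1$. As $\dim(Y\times M)\le2n$, we may deform $\psi$ into the skeleton. Again take
$\sigma$ to be $\Phi\psi$ followed by $E_A\to E$.
\end{proof}

\section{Proofs of the period theorems}\label{sec:main}

By Proposition~\ref{prop:realize} and Lemma~\ref{lem:periods}, to produce periods it is enough to find
spherical classes on $Y\times M$ that restrict to $[v]$ on $M$. We take $Y$ to be a rational sphere for
Theorem~\ref{thm:odd} and a product of two spheres for Theorem~\ref{thm:even}.

\subsection{Odd dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Since $n$ is odd, $S^n_\Q$ is a $K(\Q,n)$ by Serre's theorem. Every rational class of degree $n$ is thus
classified by a map to $S^n_\Q$. Composing with the map $S^n_\Q\to Z$ that induces $t\mapsto Vt$, we see that
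$V$ times any such class is spherical.

Take $Y=S^n_\Q$, with tautological class $y\in H^n(Y;\Q)$, and put
\[
 \omega=V(y\times1+1\times\mu)\in H^n(Y\times M;\R).
\]
This class is spherical and restricts to $[v]$ on $M$, and $Y$ is simply connected.
Proposition~\ref{prop:realize} and Lemma~\ref{lem:periods} give a homomorphism
\[
 \alpha_{\cH}:\Q=H_n(Y;\Z)\longrightarrow H_n(B\cH^\delta;\Z),\qquad P_{\cH}(\alpha_{\cH}(t))=Vt.
\]
As $P_\cG\, i_*=P_{\cH}$, the map $\alpha_\cG$ has the same periods. Both maps are injective because
$V\ne0$, and a divisible subgroup of an abelian group is a direct summand. The norm bounds follow from
Proposition~\ref{prop:norm}.
\end{proof}

\subsection{Even dimensions}\label{subsec:even}

\begin{lemma}\label{lem:spherical}
Let $X$ be a CW complex of dimension at most $2n$, and let $\alpha,\beta\in H^n(X;\Q)$ satisfy
$\alpha^2=\alpha\beta=\beta^2=0$. Then $V\alpha+W\beta$ is spherical for every $W\in\R$.
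\end{lemma}

\begin{proof}
Regard $S^n_{\Q^2}$ as a subcomplex of $K=K(\Q^2,n)$. The reduced integral homology groups of $K$ are
$\Q$-vector spaces, and $H^*(K;\Q)$ is the free graded commutative algebra on two classes of degree $n$. By
the relative Hurewicz theorem, the pair $(K,S^n_{\Q^2})$ is $(2n-1)$-connected, and its $2n$-th homotopy
group is a finite-dimensional $\Q$-vector space $U$. The only obstruction to deforming
$(\alpha,\beta):X\to K$ into $S^n_{\Q^2}$ is pulled back from $H^{2n}(K;U)=H^{2n}(K;\Q)\otimes U$. It
vanishes by hypothesis. Now compose with the map $S^n_{\Q^2}\to Z$ that induces $(s,t)\mapsto Vs+Wt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\Theta_j\in H^{n-j}(B\cL^\delta;\R)\otimes H^j(M;\R)$ be the K\"unneth components of $\Theta$. Then
$\Theta_0=\xi|_\cL\times1$ and $\Theta_n=1\times[v]$. Since $n$ is even, the part of $\Theta^2=0$ of fiber
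degree $n$ reads
\[
 2\,\xi|_\cL\times[v]+\sum_{0<j<n}\Theta_j\Theta_{n-j}=0.
\]
If $b_p(M)=0$ for $a\le p\le m$, Poincar\'e duality gives $\Theta_j=0$ for $a\le j\le n-a$. For $\cL=\cG$
the sum is then zero. For $\cL=\cH$ the remaining terms contain the factor $\Theta_{n-1}$. Its value on a
loop $g$ and an $(n-1)$-cycle of $M$ is, up to sign, the volume swept out by the cycle under a
volume-preserving isotopy from the identity to $g$. This is the value of $\Flux(g)$ on the cycle, so
$\Theta_{n-1}=0$ over $B\cH^\delta$. In both cases $\xi|_\cL=0$.

Now suppose that $M$ is rationally Pontryagin-trivial and that $b_p(M)\ne0$ for some $a\le p\le m$. Choose
$\zeta\in H^p(M;\Q)$ and $\zeta'\in H^{n-p}(M;\Q)$ with $\zeta\zeta'=\mu$. Let $Y=S^{n-p}\times S^p$, and let
$x,y$ be the generators of the two factors. Following \cite[Lemma~3.5]{Nosaka}, consider on $Y\times M$ the
classes
\[
 \alpha=\mu+x\zeta,\qquad\beta=xy\pm y\zeta'.
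\]
We have $x^2=y^2=0$ and $\mu^2=\mu\zeta=\mu\zeta'=0$. Hence $\alpha^2=\beta^2=0$ and
$\alpha\beta=\mu xy\pm x\zeta y\zeta'$, and we choose the sign that makes the latter zero. By
Lemma~\ref{lem:spherical}, the class $V\alpha+W\beta$ is spherical for every real $W$. It restricts to $[v]$
on $M$ and to $Wxy$ on $Y$. If $a=2$, then $Y$ is simply connected. Proposition~\ref{prop:realize} and
Lemma~\ref{lem:periods} now give an integral class $T[Y]\in H_n(B\cL^\delta;\Z)$ of period $W$.
\end{proof}

The last paragraph does not use the parity of $n$, so it also proves the realization of all real periods in
\cite[Proposition~3.9]{Nosaka}.

\subsection{Closed real hyperbolic manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:bm}]
A closed hyperbolic manifold is aspherical and its fundamental group has no center. In the hyperboloid model
$TM\oplus\R$ is a flat bundle, so $M$ is rationally Pontryagin-trivial by Chern--Weil theory.

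In Section~\ref{subsec:average}, take the paths to be reparametrized geodesics. Brandenbursky and
Marcinkowski compose homeomorphisms from left to right, and their class is represented by the bounded cocycle
\[
 (f_0,\dots,f_n)\longmapsto\int_M\vol(\kappa\widetilde f_0x,\dots,\kappa\widetilde f_nx)\,v(x)
\]
\cite[\S\S3.1--3.2]{BM}. With their convention, $J(g)=g^{-1}$ is a homomorphism $\cG\to H$, and it pulls
this cocycle back to \eqref{eq:cocycle}. By Proposition~\ref{prop:norm}, the value of the class on $J_*z$ is
$(-1)^nVP_\cG(z)$.

For odd $n$ the value on $J_*\alpha_\cG(t)$ is $-V^2t$. So $J_*\alpha_\cG$ is injective, and its divisible
image is the required summand. For $n=2m$, the manifold $M$ is not a rational homology sphere: this is
assumed when $m$ is even, and the Gauss--Bonnet formula gives $\chi(M)<0$ when $m$ is odd. By Poincar\'e
duality and Theorem~\ref{thm:even}, $P_\cG$ is onto, so the class takes every real value.
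\end{proof}

\end{document}
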